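\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uext}{u_{\mathrm{ext}}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dist}{\operatorname{dist}}

\title{Rigorous derivation of neural field equations\\ from Hodgkin--Huxley networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a spatially extended network of conductance-based neurons, such as those of Hodgkin and Huxley, with current noise and slow chemical synapses. We prove that it converges to the Wilson--Cowan or Amari neural field equation, whose gain function is the stationary response of a single neuron. The error estimate is uniform in the size of the network and covers random graphs whose degree diverges arbitrarily slowly. The description remains valid for exponentially long times. For vanishing noise, under a hypothesis on the phase portrait of the neuron, we recover the deterministic gain of the classical formal derivation. The proof combines an asymptotic coupling with a corrector method.
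\end{abstract}

\section{Introduction}

A conductance-based model describes a nerve cell by its membrane potential $v\in\R$ and by gating variables $m\in[0,1]^q$, which record the state of its ion channels. If the cell receives the synaptic current $I-gv$ and a white noise of intensity $\sigma$, its state $Z=(v,m)$ solves
\begin{equation}\label{eq:neuron}
\md v=b(Z,u)\,\md t+\sigma\,\md B,\qquad \dot m=G(v,m),
\end{equation}
where $u=(I,g)$ is the input and
\[
b(z,u):=F(v,m)+I-gv,\qquad G_k(v,m):=\alpha_k(v)(1-m_k)-\beta_k(v)m_k .
\]
The main example is the Hodgkin--Huxley (HH) model \cite{HH}, for which $q=3$ and
\[
F(v,m)=-g_L(v-E_L)-g_{Na}\,m_1^3m_2\,(v-E_{Na})-g_K\,m_3^4\,(v-E_K).
\]

We couple $n$ such cells through chemical synapses. Neuron $i$ has a label $x_i\in\Omega$, which encodes its position in the cortex and, for instance, whether it is excitatory or inhibitory. It releases transmitter at a rate $h(v_i)$, where $h$ is a sigmoid, and this drives a synaptic variable $s_i\in[0,1]$. Let $\ve$ be the ratio of the membrane time scale to the synaptic one. In synaptic time the network reads
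\begin{equation}\label{eq:net}
\left\{
\begin{aligned}
&\ve\,\md v_i=b(Z_i,u_i)\,\md t+\sigma\sqrt\ve\,\md B_i,\qquad \ve\,\dot m_i=G(v_i,m_i),\\
&\dot s_i=(1-\kappa s_i)\,h(v_i)-s_i,\qquad u_i=\uext(x_i)+\sum_{j=1}^nJ_{ij}\,s_j .
\end{aligned}\right.
\end{equation}
The Brownian motions $B_i$ are independent, $\kappa\in[0,1]$ measures synaptic saturation, and $J_{ij}\in\R\times\R_+$. A synapse with conductance $\bar g$ and reversal potential $E$ corresponds to $J_{ij}=(\bar gE,\bar g)$, and a current-based synapse to $J_{ij}\in\R\times\{0\}$.

Our purpose is to derive from \eqref{eq:net} the neural field equations of Wilson and Cowan \cite{WC} and Amari \cite{AMA}. These are the standard macroscopic models of cortical activity, but their link with conductance-based networks has remained formal. A rigorous derivation is posed as an open problem by Bressloff \cite{BRE}, and again by Crevat, Faye and Filbet \cite{CFF}, whose paper is our starting point.

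The formal argument goes as follows. For small $\ve$, the input of a neuron varies slowly compared with its state. The neuron should therefore sample an invariant measure $\mu_u$ of \eqref{eq:neuron}, and $h(v_i)$ should act as its mean $S(u_i)$, where
\begin{equation}\label{eq:S}
S(u):=\int h(v)\,\mu_u(\md z).
\end{equation}
If the labels are distributed according to $\rho$ and $J_{ij}$ is $\Psi(x_i,x_j)/n$ on average, one arrives at
\begin{equation}\label{eq:NF}
\partial_ts=-s+(1-\kappa s)\,S(U),\qquad U(t,x)=\uext(x)+\int_\Omega\Psi(x,y)\,s(t,y)\,\rho(\md y).
\end{equation}
This is the Wilson--Cowan equation, with its refractory factor when $\kappa>0$. When $\kappa=0$, the input $U$ solves the Amari equation
\[
\partial_tU=-U+\uext+\int_\Omega\Psi(\cdot,y)\,S(U(t,y))\,\rho(\md y).
\]

We prove this limit for every $\sigma>0$, for a class of neurons containing the unmodified HH equations, and with no condition on the strength or sign of the coupling. If each neuron receives $K$ random synapses, the error is $O(\ve+K^{-1/2}+\sqrt{\ve/n})$ plus the error of spatial discretization. No relation between $\ve$, $K$ and $n$ is needed. The network then follows the field equation for a time $\exp(cn/\ve)$, so that stable bumps and waves persist for that long, and the order $n/\ve$ of the exponent is sharp. Two hypotheses delimit the result: the synapses are slow, as in the formal derivations, and the neurons are noisy, although the noise may vanish with $\ve$. We make no claim about fast synapses.

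The main difficulty is that noise enters only one of the $q+1$ equations \eqref{eq:neuron}, while the rates $\alpha_k,\beta_k$ are exponentially unbounded and the deterministic dynamics may be oscillatory or multistable. The averaging theory for elliptic fast variables \cite{KHA,PV} does not apply. Bracket conditions for HH systems are known only locally, see \cite{HLT}, where ergodicity is studied for an Ornstein--Uhlenbeck input. We use instead the fact that the gates forget their initial state once the voltage path is prescribed. This permits an asymptotic coupling in the spirit of \cite{EMS,BKS}, to which we apply the argument of the weak Harris theorem of \cite{HMS}. An interpolation then gives regularity with respect to the input. It yields a corrector as in \cite{PV}, built for a single neuron, and hence estimates that do not deteriorate with $n$. For long times we borrow the notion of pseudotrajectory from \cite{BH}.

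Let us compare with earlier work. The reduction of conductance-based networks to rate models goes back to Rinzel and Frankel \cite{RF} and Ermentrout \cite{ERM}, who average finite networks over a periodic orbit. Further reductions, supported by simulations, are in \cite{SHS,GT}. Rigorous mean-field limits of such networks \cite{BAL,BFT,TOU} lead to kinetic equations, which do not close on a firing rate. For FitzHugh--Nagumo neurons with strong electrical coupling, a closure is obtained in \cite{CFF,BF}. There the neurons synchronize locally and the limit is a reaction-diffusion system. Equations of type \eqref{eq:NF} have been derived from Markov population models \cite{BR}, Hawkes processes \cite{CHE,AN} and rate units \cite{AM}, in all of which a firing rate function is already part of the microscopic model. To our knowledge, the results below are the first rigorous derivation of \eqref{eq:NF} from a conductance-based network.

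Section \ref{sec:main} states the results. Section \ref{sec:apriori} contains the a priori estimates. Section \ref{sec:proof} proves the limit on finite and on long time intervals, and Section \ref{sec:zero} treats vanishing noise.

\section{Preliminaries and main results}\label{sec:main}

We assume that $F,\alpha_k,\beta_k$ are $C^1$, that $\alpha_k,\beta_k\ge0$, and that for some $\nu,\gamma,C>0$,
\begin{gather}
|F|+|\nabla F|\le C(1+|v|),\qquad vF(v,m)\le C-\nu v^2,\label{H1}\\
\alpha_k+\beta_k\ge\gamma,\qquad |\alpha_k'|+|\beta_k'|\le C(\alpha_k+\beta_k).\label{H2}
\end{gather}
The function $h:\R\to[0,1]$ is Lipschitz, with $h(-\infty)=0$ and $h(+\infty)=1$, and $\sigma>0$.

The HH model satisfies \eqref{H1} because of the leak current. Each of its six rates is a positive multiple of $e^y$, $1/(1+e^y)$ or $y/(e^y-1)$, with $y$ affine in $v$. These functions have bounded logarithmic derivatives, and in each pair $(\alpha_k,\beta_k)$ one rate increases and the other decreases. Hence \eqref{H2} holds. Instantaneous gates, as in the Morris--Lecar model, may be included in $F$.

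The label space $\Omega$ is a compact metric space with a probability measure $\rho$. The maps $\Psi$ and $\uext$ are Lipschitz, with values in $\R\times\R_+$. The labels, the weights and the initial data are deterministic, and for a fixed $\Lambda$,
\begin{equation}\label{H3}
|\Psi|\le\Lambda,\qquad|\uext|\le\Lambda,\qquad \max_i\sum_j|J_{ij}|\le\Lambda,\qquad \frac1n\sum_iv_i(0)^4\le\Lambda .
\end{equation}
All inputs thus lie in $\U:=[-2\Lambda,2\Lambda]\times[0,2\Lambda]$. These hypotheses are in force throughout, and $\ve\in(0,1]$. Constants never depend on $n$, $\ve$, the labels, the weights or the initial data, except through $\Lambda$.

\subsection{Existence of a solution to the network}

We set $\|\psi\|_{\BL}:=\sup|\psi|+\operatorname{Lip}\psi$ and denote by $\|\cdot\|$ the dual norm on measures on $\Omega$. The macroscopic quantities are
\[
\rho_n:=\frac1n\sum_i\delta_{x_i},\qquad a(t):=\frac1n\sum_is_i(t)\,\delta_{x_i}.
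\]
The distance from the network to the continuum is $\Delta:=\Delta_J+W_1(\rho_n,\rho)$, where $W_1$ is the Wasserstein distance and
\[
\Delta_J:=\sup_{s\in[0,1]^n}\frac1n\sum_i\Big|\sum_j\Big(J_{ij}-\frac1n\Psi(x_i,x_j)\Big)s_j\Big| .
\]
This is a cut-type norm, as is usual for systems on graphs (compare \cite{AM}). It vanishes for all-to-all coupling, and it is small for the following sparse model. Let $(j(i,k),\Psi_{ik})$, for $i\le n$ and $k\le K$, be independent pairs. The presynaptic partner $j(i,k)$ is uniform in $\{1,\dots,n\}$. The weight $\Psi_{ik}\in\R\times\R_+$ satisfies $|\Psi_{ik}|\le\Lambda$ and has conditional mean $\Psi(x_i,x_{j(i,k)})$. We put
\begin{equation}\label{eq:graph}
J_{ij}=\frac1K\sum_{k\le K}\Psi_{ik}\,\mathbf 1_{j(i,k)=j}.
\end{equation}
Since $\Psi_{ik}$ may vanish, this includes distance-dependent connection probabilities.

\begin{prop}\label{prop:net}
System \eqref{eq:net} has a unique global solution, with $m_i\in[0,1]^q$, $s_i\in[0,1]$, $|\dot s_i|\le1$ and $|\dot u_i|\le\Lambda$. For the weights \eqref{eq:graph} and all $n,K\geq1$, we have $\Delta_J\le6\Lambda/\sqrt K$ with probability at least $1-e^{-n}$.
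\end{prop}

The proof is in Appendix \ref{app:net}. All the results below hold for a fixed realization of the graph.

\subsection{Existence of the gain function and of a solution to the field equation}

\begin{prop}\label{prop:gain}
For every $u\in\R\times\R_+$, equation \eqref{eq:neuron} has a unique invariant probability measure $\mu_u$. The gain \eqref{eq:S} is $C^1$, and it is real-analytic in $I$. It tends to $0$ as $I\to-\infty$ and to $1$ as $I\to+\infty$, locally uniformly in $g$. For every Borel function $s_0:\Omega\to[0,1]$, equation \eqref{eq:NF} has a unique global solution with values in $[0,1]$.
\end{prop}

The proof is completed in Appendix \ref{app:gain}.

\subsection{Main results}

The first theorem gives the convergence of the synaptic activity, of the individual inputs, and of the fast variables to their local equilibrium.

\begin{thm}\label{thm:1}
Let $T>0$, let $(s,U)$ be the solution to \eqref{eq:NF} with initial datum $s_0$, and set
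\[
\eta_0:=\ve+\sqrt{\ve/n}+\Delta+\|a(0)-s_0\rho\| .
\]
There is a constant $C_T$ such that, for all $t\le T$ and all $\psi$ on $\Omega$ with $\|\psi\|_{\BL}\le1$,
\begin{equation}\label{eq:main}
\E\big|\langle a(t)-s(t)\rho,\psi\rangle\big|+\E\,\frac1n\sum_i|u_i(t)-U(t,x_i)|\le C_T\,\eta_0 .
\end{equation}
Moreover, for all $\varphi$ on $\R\times[0,1]^q$ with $\|\varphi\|_{\BL}\le1$,
\begin{equation}\label{eq:loceq}
\E\left|\int_0^t\Big[\frac1n\sum_i\psi(x_i)\varphi(Z_i(\tau))-\int_\Omega\psi(x)\,\mu_{U(\tau,x)}(\varphi)\,\rho(\md x)\Big]\md\tau\right|\le C_T\,\eta_0 .
\end{equation}
\end{thm}

The order $\ve$ is attained already for $J=0$, $\Psi=0$, $\kappa=0$ and $s_i(0)=s_0(x_i)$. Indeed, Proposition \ref{prop:mix} then gives $\E s_i(t)-s(t,x_i)=\ve e^{-t}\chi(Z_i(0),u_i)+o(\ve)$ for $t>0$, where $\chi\not\equiv0$ is the corrector of Section \ref{sec:corr} associated with $h$.

We turn to long times. We call a set $\A$ of states $s\rho$, $0\le s\le1$, an \emph{attractor} with radius $r>0$ if $\dist(s(t)\rho,\A)\to0$ uniformly over the solutions to \eqref{eq:NF} with $\dist(s_0\rho,\A)\le r$. Distances are taken in the norm $\|\cdot\|$. For two solutions, Gr\"onwall's lemma gives $\sup_x|s-\bar s|(t)\le e^{-t}+C_t\|(s_0-\bar s_0)\rho\|$. Thus every compact invariant set that is asymptotically stable in the uniform norm is an attractor. Examples are the translates of an orbitally asymptotically stable bump or wave on a torus.

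\begin{thm}\label{thm:2}
\emph{(i)} For all $T,\delta>0$ there are $\ve_0,c>0$ such that, if $\ve+\Delta\le\ve_0$, the following holds with probability at least $1-e^{-cn/\ve}$. For every $t_0\le e^{cn/\ve}$ there are solutions to \eqref{eq:NF} with $\|a(t_0)-s_0\rho\|\le\ve_0$, and each of them satisfies
\[
\|a(t_0+t)-s(t)\rho\|+\frac1n\sum_i|u_i(t_0+t)-U(t,x_i)|\le\delta,\qquad t\in[0,T].
\]
\emph{(ii)} Let $\A$ be an attractor with radius $r$, and let $\delta>0$. There are $T,\ve_0,c>0$ such that, if $\ve+\Delta\le\ve_0$ and $\dist(a(0),\A)\le r/2$, then
\[
\Pb\Big(\dist(a(t),\A)\le\delta\ \text{ for all }t\in[T,e^{cn/\ve}]\Big)\ge1-e^{-cn/\ve}.
\]
\emph{(iii)} For every $\delta>0$ there are $\ve_0,C>0$ such that, if $\ve\le\ve_0$, the time $\tau_\delta:=\inf\{t:\|a(t)\|\le\delta\}$ satisfies $\E\,\tau_\delta\le e^{Cn/\ve}$.
\end{thm}

By (iii), the order $n/\ve$ in (ii) cannot be improved for any attractor at positive distance from the silent state $s=0$.

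The gain $S$ is not explicit, but this hardly restricts the field equations that can be reached. The range $\mathcal I$ of currents below is arbitrary. One may take, for instance, the range of repetitive firing.

\begin{cor}\label{cor:univ}
Let $\omega$ be a Lipschitz kernel on a compact metric space $\Omega_0$ with a probability measure $\rho_0$. Let $f\in C([-M,M])$, let $\delta>0$, and let $\mathcal I$ be an open interval. Take $\kappa=0$. There are data $\Psi,\uext$ on $\Omega=\Omega_0\times\{1,\dots,L\}$ and numbers $c_l$ such that, for every solution to \eqref{eq:NF}, the field $V(t,x):=\sum_lc_l\int\omega(x,y)s(t,y,l)\rho_0(\md y)$ solves
\[
\partial_tV=-V+\int\omega(\cdot,y)\,\tilde f(V(t,y))\,\rho_0(\md y),\qquad \sup_{[-M,M]}|\tilde f-f|\le\delta .
\]
All input currents lie in $\mathcal I$ as long as $|V|\le M$.
\end{cor}

Finally, the formal derivations \cite{ERM,BRE} use the response of the \emph{noise-free} neuron. This response need not be well defined, since rest and spiking may coexist for the same input. We therefore make the following hypothesis on \eqref{eq:neuron} with $\sigma=0$.
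\begin{itemize}
\item[(D)] For each $u\in\U$, the chain recurrent set \cite{CON} is the disjoint union of finitely many equilibria, each with an eigenvalue of positive real part, and of a compact set $\mathcal K_u$. All invariant probability measures on $\mathcal K_u$ give the same mean $S_0(u)$ to $h(v)$.
\end{itemize}
This is the phase portrait postulated in those derivations. The set $\mathcal K_u$ is a rest state, a saddle-node loop or a spiking cycle. In the last case $S_0(u)$ is the firing frequency times the amount of transmitter released per period. We do not verify (D) for specific parameter values, and it is used only in the next theorem.

\begin{thm}\label{thm:3}
Assume \emph{(D)}. Then $S_0$ is continuous. Consider a sequence of networks along which
\[
\sigma\to0,\qquad \frac{\ve\,|\log\sigma|^3}{\sigma}\to0,\qquad\Delta\to0,\qquad\|a(0)-s_0\rho\|\to0 .
\]
Let $\mathcal S$ be the set of solutions to \eqref{eq:NF} with gain $S_0$ and initial datum $s_0$. Then, for every $T>0$,
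\[
\inf_{s\in\mathcal S}\ \sup_{t\le T}\|a(t)-s(t)\rho\|\to0\quad\text{in probability}.
\]
\end{thm}

One may take $\sigma=\ve^\theta$ with $0<\theta<1$. The set $\mathcal S$ is a single solution if $S_0$ is Lipschitz. Some noise is needed even under (D), because a noise-free neuron can sit at an unstable equilibrium forever.

\medskip
\noindent\textbf{Sketch of the proof.} We first show that a neuron with frozen input mixes exponentially fast, together with the derivatives of its semigroup in the state and in the input. This produces a corrector. It\^o's formula then writes the time integral of $h(v_i)-S(u_i)$ as a term of order $\ve$ plus a martingale of order $\sqrt\ve$ driven by $B_i$ alone. These martingales are orthogonal, whatever the coupling. A stability estimate for \eqref{eq:NF} concludes.

\section{A priori estimates}\label{sec:apriori}

To be able to mollify later, we work on slightly larger sets. Inputs range over a compact subset of the open half-plane $\{g>-\nu\}$, and constants are uniform on that subset. States range over the invariant convex set $\X:=\R\times[-1,2]^q$, to which $F$ is extended by projecting $m$ onto $[0,1]^q$. With $w(z):=1+|v|$, we have
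\begin{equation}\label{eq:b}
2v\,b(z,u)+\sigma^2\le C_1-c_1v^2,\qquad|b(z,u)-b(z',u)|\le C\big(w(z)+w(z')\big)|z-z'| .
\end{equation}

\begin{lem}[Moment estimates]\label{lem:mom}
Let $Z_1,\dots,Z_n$ solve the first line of \eqref{eq:net} with arbitrary adapted inputs, and let $Y:=\sum_iv_i^2$. Then, for $p=1,2$ and $t,t_0,T\ge0$,
\begin{gather}
\E\,v_i(t)^{2p}\le e^{-ct/\ve}\,v_i(0)^{2p}+C,\label{eq:mom}\\
\E\exp\Big(\frac c\ve\int_{t_0}^{t_0+T}Y\,\md t\Big)\le\exp\big(CY(0)+Cn(1+T/\ve)\big).\label{eq:expmom}
\end{gather}
The constants in \eqref{eq:mom} are uniform for $\sigma\le1$.
\end{lem}

\begin{proof}
By \eqref{eq:b}, the drift of $v_i^{2p}$ is at most $(C-cv_i^{2p})/\ve$, which gives \eqref{eq:mom}. Likewise,
\begin{equation}\label{eq:Y}
\md Y\le\ve^{-1}(C_1n-c_1Y)\,\md t+\md N,\qquad\md\langle N\rangle=4\sigma^2\ve^{-1}Y\,\md t,
\end{equation}
for a local martingale $N$. Let $\vartheta=c_1/(4\sigma^2)$. The drift of $e^{\vartheta Y}$ is at most
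\[
\ve^{-1}\vartheta e^{\vartheta Y}(C_1n-c_1Y/2)\le\ve^{-1}(e^{Cn}-e^{\vartheta Y}),
\]
so that $\E e^{\vartheta Y(t_0)}\le e^{\vartheta Y(0)}+e^{Cn}$. Next, \eqref{eq:Y} implies
\[
\frac{\vartheta c_1}{2\ve}\int_{t_0}^{t_0+T}Y\,\md t\le\vartheta Y(t_0)+\frac{\vartheta C_1nT}{\ve}+\Big[\vartheta N-\frac{\vartheta^2}2\langle N\rangle\Big]_{t_0}^{t_0+T}.
\]
The exponential of the bracket has conditional expectation at most $1$, and \eqref{eq:expmom} follows.
\end{proof}

In the rest of this section, $Z$ solves \eqref{eq:neuron} with a constant input $u$, and $P_t=P_t^u$ is its semigroup. Lemma \ref{lem:mom} applies with $n=\ve=1$.

We need two standard facts on the relative entropy $H$. First, if $B$ is a Brownian motion in some filtration and $\theta$ is progressively measurable, then
\begin{equation}\label{eq:follmer}
H\Big(\text{law of }B+\int_0^\cdot\theta\ \Big|\ \text{Wiener measure}\Big)\le\frac12\,\E\int\theta^2\,\md t ,
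\end{equation}
see \cite{LEH}. Second, with $H=H(P|Q)$,
\begin{equation}\label{eq:pinsker}
\mathrm{TV}(P,Q)\le\min\Big(\sqrt H,\ 1-\tfrac12e^{-H}\Big),\qquad|P\phi-Q\phi|^2\le2H\,(P\phi^2+Q\phi^2).
\end{equation}
The last bound follows from the Cauchy--Schwarz inequality and $\int(\sqrt{\md P}-\sqrt{\md Q})^2\le H$. See \cite[Section 2.4]{TSY} for these inequalities.

\begin{lem}[Asymptotic coupling]\label{lem:coup}
Let $z,z'\in\X$, $r:=|z-z'|$ and $W:=w(z)+w(z')$, and let $Z$ start from $z$. There is a process $\tilde Z=(\tilde v,\tilde m)$ such that $\tilde v_t=v_t$ for $t\ge1$ and, for all $t\ge0$,
\[
|\tilde Z_t-Z_t|\le Cr\,e^{-\gamma t},\qquad H\big(\text{law of }\tilde Z_t\,\big|\,P_t(z',\cdot)\big)\le CW^2r^2 .
\]
\end{lem}

\begin{proof}
Write $z=(v_0,m_0)$ and $z'=(v_0',m_0')$. Set $\zeta(t)=(v_0'-v_0)(1-t)_+$ and $\tilde v=v+\zeta$. Let $\tilde m$ solve $\dot{\tilde m}=G(\tilde v,\tilde m)$ with $\tilde m(0)=m_0'$. Fix a gate, drop its index, and put $y=\tilde m-m$ and $k=\alpha+\beta$. Then
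\[
\dot y=-k(v)\,y+\big(\alpha(\tilde v)-\alpha(v)\big)(1-\tilde m)-\big(\beta(\tilde v)-\beta(v)\big)\tilde m .
\]
By \eqref{H2}, $\log k$ is Lipschitz. If $r\le1$, the last two terms are therefore bounded by $Ck(v)r$, and $|y|\le Cr$ on $[0,1]$, however large $k(v)$ is. If $r>1$, then $|y|\le3\le3r$. For $t\ge1$ we have $\dot y=-k(v)y$ with $k\ge\gamma$. This proves the first bound.

The process $\tilde Z$ solves \eqref{eq:neuron} from $z'$ with the driving path $B+\int\theta$, where
\[
\sigma\theta=b(Z,u)-b(\tilde Z,u)+\dot\zeta,\qquad|\theta_t|\le C\big(w(Z_t)+r\big)\,r\,e^{-\gamma t}.
\]
Since $r\le CW$, \eqref{eq:mom} gives $\E\int_0^\infty\theta^2\le CW^2r^2$. The solution is a measurable function of the driving path (Appendix \ref{app:net}), and relative entropy decreases under measurable maps. We conclude by \eqref{eq:follmer}.
\end{proof}

\begin{prop}[Mixing]\label{prop:mix}
Equation \eqref{eq:neuron} has a unique invariant probability measure $\mu_u$, and $\mu_u(w^4)\le C$. There is $\lambda>0$ such that, for $\|\varphi\|_{\BL}\le1$, the function $f_t(z,u):=P_t^u\varphi(z)-\mu_u(\varphi)$ satisfies
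\begin{equation}\label{eq:mix}
|f_t(z,u)|\le Ce^{-\lambda t}\,w(z).
\end{equation}
\end{prop}

\begin{proof}
The semigroup is Feller. By \eqref{eq:mom} and the Krylov--Bogoliubov argument, it has an invariant measure $\mu_u$ on $\R\times[0,1]^q$ with $\mu_u(w^4)\le C$. We now follow the scheme of \cite{HMS}. In the notation of Lemma \ref{lem:coup}, set
\[
d(z,z'):=\min(1,NWr),\qquad \mathfrak d(z,z'):=\sqrt{d(z,z')\,(1+\beta W)},
\]
with $N\geq1$ and $\beta>0$ to be chosen. Given $T\ge1$, couple $\tilde Z_T$ maximally with a variable $Z'$ of law $P_T(z',\cdot)$. Let $p_*:=\Pb(Z'\ne\tilde Z_T)$. Lemma \ref{lem:coup} and \eqref{eq:mom} give, for all large $T$,
\[
\E\,d(Z_T,Z')\le p_*+CNWr\,e^{-\gamma T},\qquad\E\big[w(Z_T)+w(Z')\big]\le W/2+C_0,
\]
with $C$ and $C_0$ independent of $T$ and $N$. By \eqref{eq:pinsker}, $p_*\le CWr$. Also, if $W\le A:=4C_0$, then $p_*\le1-p$ for some $p>0$ independent of $T$ and $N$. Choosing first $N$ and then $T$ large, we obtain $\E\,d(Z_T,Z')\le\varrho\,d(z,z')$, where
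\[
\varrho=\tfrac12\ \text{ if }d<1,\qquad\varrho=1-\tfrac p2\ \text{ if }d=1,\ W\le A,\qquad\varrho=1\ \text{ if }d=1,\ W>A .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{(\E\,\mathfrak d(Z_T,Z'))^2}{\mathfrak d(z,z')^2}\le\varrho\,\frac{1+\beta W/2+\beta C_0}{1+\beta W}.
\]
In the first two cases the right-hand side is at most $\varrho(1+\beta C_0)$, which is less than $1$ for small $\beta$. In the third it is at most $(1+3\beta A/4)/(1+\beta A)<1$. Hence $\E\,\mathfrak d(Z_T,Z')\le\varrho_0\,\mathfrak d(z,z')$ for some $\varrho_0<1$.

Since $|\varphi(z)-\varphi(z')|\le2\mathfrak d(z,z')$, induction gives $|P_{kT}\varphi(z)-P_{kT}\varphi(z')|\le2\varrho_0^k\,\mathfrak d(z,z')\le C\varrho_0^kW$. Integrating in $z'$ against $\mu_u$ and applying $P_{t-kT}$ yields \eqref{eq:mix}. Integrating the pointwise limit $P_t\varphi\to\mu_u(\varphi)$ against any invariant measure gives uniqueness.
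\end{proof}

\begin{prop}[Decay of derivatives]\label{prop:der}
For $\|\varphi\|_{\BL}\le1$, the map $u\mapsto\mu_u(\varphi)$ is $C^1$, with gradient bounded by $C$. The function $f_t$ is locally Lipschitz in $(z,u)$ and, for some $\lambda'>0$,
\[
|\nabla_zf_t|+|\nabla_uf_t|\le Ce^{-\lambda't}\,w(z)^2 .
\]
\end{prop}

\begin{proof}
\emph{Dependence on $z$.} For $r=|z-z'|\le1$, Lemma \ref{lem:coup} and \eqref{eq:pinsker} give, for any bounded continuous $\phi$,
\[
|P_t\phi(z)-P_t\phi(z')|\le\E|\phi(Z_t)-\phi(\tilde Z_t)|+Cw(z)\,r\,\big(\E\phi(\tilde Z_t)^2+P_t\phi^2(z')\big)^{1/2}.
\]
The choice $\phi=\varphi$ gives $|\nabla_zf_t|\le Cw$. Now take $\phi=f_t$, for which $P_t\phi=f_{2t}$. The first term is at most $Cw(z)re^{-\gamma t}$ by the bound just obtained. The second is at most $Cw(z)^2re^{-\lambda t}$ by \eqref{eq:mix}.

\emph{Dependence on $u$.} Fix $z$ and set $p_t(u):=P_t^u\varphi(z)$. Let $M_t:=\sigma^{-1}\int_0^t(1,-v)\,\md B$. By \eqref{eq:expmom}, $M_t$ and its bracket have finite exponential moments of small order. For small $\xi\in\R^2$, Girsanov's theorem therefore gives
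\begin{equation}\label{eq:girs}
p_t(u+\xi)=\E\Big[\varphi(Z_t)\exp\Big(\xi\cdot M_t-\tfrac12\langle\xi\cdot M\rangle_t\Big)\Big],
\end{equation}
and we may differentiate in $\xi$ under the expectation. For a unit vector $e$,
\[
|\partial_e^2p_t(u)|=\big|\E\,\varphi(Z_t)\big((e\cdot M_t)^2-\langle e\cdot M\rangle_t\big)\big|\le2\,\E\langle e\cdot M\rangle_t\le Ct\,w(z)^2 .
\]
Consider $q_t:=p_{t+1}-p_t$. On a slightly larger compact set of inputs we have $|q_t|\le Ce^{-\lambda t}w$ and $|\partial_e^2q_t|\le C(1+t)w^2$. Taylor's formula with a step of order $e^{-\lambda t/2}$ gives
\[
|\nabla_uq_t|\le C(1+t)\,e^{-\lambda t/2}\,w^2 .
\]
Since $f_t=-\sum_{k\ge0}q_{t+k}$ and $\mu_u(\varphi)=\varphi(z)-f_0(z,u)$, the claims follow.
\end{proof}

\section{Averaging estimate and proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

\subsection{Definition of the corrector}\label{sec:corr}

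Fix $\varphi$ with $\|\varphi\|_{\BL}\le1$ on $\X$. A function given on $\R\times[0,1]^q$ is extended by projection. The corrector is $\chi:=\int_0^\infty f_t\,\md t$. By Propositions \ref{prop:mix} and \ref{prop:der},
\begin{equation}\label{eq:chi}
|\chi|\le Cw,\qquad|\nabla_{z,u}\chi|\le Cw^2 .
\end{equation}
By the Markov property, the process
\begin{equation}\label{eq:mart}
\chi(Z_t,u)+\int_0^t\big(\varphi(Z_\tau)-\mu_u(\varphi)\big)\md\tau
\end{equation}
is a martingale for the frozen neuron. As $\chi$ is only known to be locally Lipschitz, we regularize it. Let $\mathcal L_u=\frac{\sigma^2}2\partial_v^2+b\,\partial_v+G\cdot\nabla_m$, and for a smooth function $\hat\chi$ put
\[
\mathcal E[\hat\chi]:=\mathcal L_u\hat\chi+\varphi-\mu_u(\varphi).
\]

\begin{lem}\label{lem:corr}
The following holds on $\R\times[0,1]^q\times\U$.

\emph{(i)} There are smooth functions $\chi_\eta$ which satisfy \eqref{eq:chi} uniformly in $\eta$ and such that $\mathcal E[\chi_\eta]\to0$ locally uniformly as $\eta\to0$.

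\emph{(ii)} For every $\delta>0$ there is a smooth compactly supported $\hat\chi$ with $|\mathcal E[\hat\chi]|\le\delta w^2$.
\end{lem}

\begin{proof}
Let $\chi_\eta$ be the mollification of $\chi$ in $(z,u)$ at scale $\eta$. Take $(z,u)$ in a compact set and $|(\zeta,\xi)|\le\eta$. Let $Z$ and $Z'$ solve \eqref{eq:neuron} with the same $B$ and with data $(z,u)$ and $(z+\zeta,u+\xi)$. Let $\tau$ be the exit time of $Z$ from the unit ball around $z$. The noise cancels in $Z'-Z$, so for small $t\le\tau$ Gr\"onwall's lemma gives $|Z'_t-Z_t-\zeta|\le C\eta t$. We apply optional stopping to \eqref{eq:mart} for $Z'$, and use that $\chi$, $\varphi$ and $\mu_u(\varphi)$ are locally Lipschitz. This gives
\[
\E\,\chi(Z_{t\wedge\tau}+\zeta,u+\xi)-\chi(z+\zeta,u+\xi)=-\E\int_0^{t\wedge\tau}\big(\varphi(Z)-\mu_u(\varphi)\big)+O(\eta t).
\]
Integrate in $(\zeta,\xi)$ against the mollifier, divide by $t$ and let $t\to0$. Dynkin's formula yields $|\mathcal E[\chi_\eta]|\le C\eta$ on the compact set, which proves (i).

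For (ii), let $\Theta(v)=\Theta_1(v/A)$ with $A\ge1$, where $\Theta_1$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then
\[
\mathcal E[\Theta\chi_\eta]=\Theta\,\mathcal E[\chi_\eta]+(1-\Theta)(\varphi-\mu_u(\varphi))+\chi_\eta\Big(b\Theta'+\frac{\sigma^2}2\Theta''\Big)+\sigma^2\Theta'\partial_v\chi_\eta .
\]
By \eqref{eq:chi} and $|b|\le Cw$, the last three terms are bounded by $Cw^2/A$. We choose $A$ large and then $\eta$ small.
\end{proof}

\subsection{Averaging estimate}

We return to the network \eqref{eq:net}. For $\kappa'\in\{0,\kappa\}$, define the residuals
\[
R_i(t):=\int_0^t(1-\kappa's_i)\big(\varphi(Z_i)-\mu_{u_i}(\varphi)\big)\,\md\tau .
\]

\begin{prop}\label{prop:av}
Let $T>0$.

\emph{(i)} For all deterministic $c_i\in[-1,1]$ and all $t\le T$,
\[
\E\Big|\frac1n\sum_ic_iR_i(t)\Big|\le C_T\big(\ve+\sqrt{\ve/n}\big).
\]
\emph{(ii)} For every $\delta>0$ there are $\ve_0,c>0$ such that, for all $\ve\le\ve_0$ and $t_0\ge0$,
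\[
\Pb\Big(\sup_{t\le T}\frac1n\sum_i|R_i(t_0+t)-R_i(t_0)|>\delta\Big)\le e^{-cn/\ve}.
\]
Part \emph{(ii)} involves the initial data only through an upper bound on $Y(0)/n$.
\end{prop}

\begin{proof}
Let $\hat\chi$ be smooth and $k_i:=1-\kappa's_i$. It\^o's formula for $\ve k_i\hat\chi(Z_i,u_i)$ gives
\begin{equation}\label{eq:ito}
\md R_i=k_i\,\mathcal E[\hat\chi]\,\md t-\ve\,\md(k_i\hat\chi)+\ve\big(\dot k_i\hat\chi+k_i\nabla_u\hat\chi\cdot\dot u_i\big)\md t+\md M_i,
\end{equation}
where $\md M_i:=\sigma\sqrt\ve\,k_i\,\partial_v\hat\chi\,\md B_i$ and all functions are evaluated at $(Z_i,u_i)$. The other neurons enter only through $u_i$, and $|\dot u_i|\le\Lambda$. The martingales $M_i$ are orthogonal.

For (i), take $\hat\chi=\chi_\eta$. By \eqref{H3} and \eqref{eq:mom}, $\frac1n\sum_i\E\,w(Z_i(t))^4\le C$. By \eqref{eq:chi}, the second and third terms of \eqref{eq:ito} therefore contribute at most $C_T\ve$. Moreover,
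\[
\E\Big|\frac1n\sum_ic_iM_i(t)\Big|^2\le\frac{C\ve}{n^2}\sum_i\int_0^T\E\,w(Z_i)^4\,\md\tau\le\frac{C_T\,\ve}n .
\]
The contribution of the first term tends to $0$ almost surely as $\eta\to0$, and Fatou's lemma concludes.

For (ii), \eqref{eq:expmom} and Markov's inequality provide a constant $A$, independent of $t_0$, such that
\[
\frac1n\sum_i\int_{t_0}^{t_0+T}w(Z_i)^2\,\md t\le A
\]
with probability at least $1-e^{-n/\ve}$. Take $\hat\chi$ from Lemma \ref{lem:corr}(ii) with $|\mathcal E[\hat\chi]|\le\delta w^2/(3A)$. On this event, the first term of \eqref{eq:ito} contributes at most $\delta/3$. The next two contribute at most $C_{\delta,T}\,\ve$, which is less than $\delta/3$ for small $\ve$. For each $(c_i)\in\{\pm1\}^n$, the martingale $\sum_ic_i(M_i(t_0+t)-M_i(t_0))$ has bracket at most $C_\delta\,\ve nT$. The exponential martingale inequality and a union bound over the signs give
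\[
\Pb\Big(\sup_{t\le T}\frac1n\sum_i|M_i(t_0+t)-M_i(t_0)|>\frac\delta3\Big)\le2^n\exp\Big(-\frac{\delta^2n}{18\,C_\delta T\ve}\Big).
\]
For small $\ve$, the factor $2^n$ is absorbed in the exponent.
\end{proof}

\subsection{Conclusion -- Proof of Theorem \ref{thm:1}}

Take $\kappa'=\kappa$ and $\varphi=h(v)$, which is admissible up to a constant factor. Set
\[
e(t):=a(t)-s(t)\rho,\qquad U_i(t):=U(t,x_i),\qquad D(t):=\frac1n\sum_i|u_i(t)-U_i(t)| .
\]
By the definition of $\Delta_J$,
\begin{equation}\label{eq:D}
D(t)\le\Delta_J+\frac1n\sum_i\big|\langle e(t),\Psi(x_i,\cdot)\rangle\big| .
\end{equation}
The synaptic equation can be written
\[
\dot s_i=-\big(1+\kappa S(U_i)\big)s_i+S(U_i)+(1-\kappa s_i)\big(S(u_i)-S(U_i)\big)+\dot R_i,
\]
and $s(t,x)$ solves the same equation without the last two terms. Let
\[
\Gamma_{t,\tau}(x):=\exp\Big(-\int_\tau^t\big(1+\kappa S(U(t',x))\big)\md t'\Big).
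\]
Duhamel's formula gives
\begin{align*}
\langle e(t),\psi\rangle={}&\langle e(0),\psi\Gamma_{t,0}\rangle+\int_0^t\big\langle\rho_n-\rho,\psi\,\Gamma_{t,\tau}S(U(\tau))\big\rangle\,\md\tau\\
&+\int_0^t\frac1n\sum_i(\psi\Gamma_{t,\tau})(x_i)\,(1-\kappa s_i)\big(S(u_i)-S(U_i)\big)\,\md\tau+N_t(\psi),
\end{align*}
where, after an integration by parts,
\[
N_t(\psi)=\frac1n\sum_i\psi(x_i)R_i(t)-\int_0^t\frac1n\sum_i(\psi\,\partial_\tau\Gamma_{t,\tau})(x_i)\,R_i(\tau)\,\md\tau .
\]
The functions $\Gamma_{t,\tau}$ and $S(U(\tau))$ are bounded and Lipschitz on $\Omega$, uniformly for $\tau\le t\le T$. Hence, for $\|\psi\|_{\BL}\le1$,
\begin{equation}\label{eq:stab}
|\langle e(t),\psi\rangle|\le C_T\Big(\|e(0)\|+W_1(\rho_n,\rho)+\int_0^tD\,\md\tau\Big)+|N_t(\psi)| .
\end{equation}
The coefficients in $N_t(\psi)$ are deterministic and $|\partial_\tau\Gamma|\le2$. Proposition \ref{prop:av}(i) thus gives $\E|N_t(\psi)|\le C_T\eta_0$. We insert \eqref{eq:stab} in \eqref{eq:D}, with $\psi$ a multiple of a component of $\Psi(x_i,\cdot)$, and take expectations. Gr\"onwall's lemma gives $\E D(t)\le C_T\eta_0$, and \eqref{eq:main} follows from \eqref{eq:stab}.

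For \eqref{eq:loceq}, Proposition \ref{prop:av}(i) with $\kappa'=0$ allows us to replace $\varphi(Z_i)$ by $\mu_{u_i}(\varphi)$. By Proposition \ref{prop:der}, replacing $u_i$ by $U_i$ then costs $C\int_0^t\E D$, and replacing $\rho_n$ by $\rho$ costs $C_TW_1(\rho_n,\rho)$. \qed

\subsection{Proof of Theorem \ref{thm:2}}

\emph{(i)} We have $|N_t(\psi)|\le C_T\sup_{\tau\le t}\frac1n\sum_i|R_i(\tau)|$. We use \eqref{eq:D} and \eqref{eq:stab} pathwise, starting from time $t_0$. For every solution to \eqref{eq:NF}, the quantity to be estimated in (i) is then at most
\[
C_T\Big(\|a(t_0)-s_0\rho\|+\Delta+\sup_{t\le T}\frac1n\sum_i|R_i(t_0+t)-R_i(t_0)|\Big).
\]
Apply Proposition \ref{prop:av}(ii) on the intervals $[k,k+T+1]$, $k\in\mathbb N$, with accuracy $\delta/(4C_T)$, and call $3c$ the resulting exponent. The probability that the bound fails for some $k\le e^{cn/\ve}$ is at most $2e^{-2cn/\ve}\le e^{-cn/\ve}$ for small $\ve$. Outside this event the desired estimate holds, provided $\ve_0\le\delta/(4C_T)$.

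It remains to find an admissible $s_0$. Write $a(t_0)=\varsigma\rho_n$ with $0\le\varsigma\le1$, and let $\pi$ be an optimal coupling of $\rho_n$ and $\rho$. The second marginal of $\varsigma(x)\pi(\md x,\md y)$ has the form $s_0\rho$ with $0\le s_0\le1$, and $\|a(t_0)-s_0\rho\|\le W_1(\rho_n,\rho)\le\ve_0$.

\emph{(ii)} We may assume $\delta\le r/2$. Choose $T$ such that solutions starting within $r$ of $\A$ are within $\delta/2$ of $\A$ for all $t\ge T$. Apply (i) with $(2T,\delta/2)$ and with $\ve_0\le r/2$. On the event of (i), $\dist(a(t_0),\A)\le r/2$ implies $\dist(a(t),\A)\le\delta\le r/2$ for $t\in[t_0+T,t_0+2T]$. We conclude by induction over $t_0=0,T,2T,\dots$

\emph{(iii)} By Proposition \ref{prop:gain}, choose $I_0$ with $S(I-I_0,g)\le\delta/4$ on $\U$. Choose $T\geq1$ with $e^{-T}\le\delta/4$. Suppose first that $Y(0)\le An$, where $A:=2C_1/c_1$. Let $\mathbb Q$ be the law on $[0,T]$ of the network in which every neuron receives the extra current $-I_0$. Define its residuals $R_i$ with $\varphi=h$ and $\kappa'=0$. Then $\dot s_i\le-s_i+\delta/4+\dot R_i$, so that
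\[
\|a(T)\|=\frac1n\sum_is_i(T)\le\frac\delta2+2\sup_{t\le T}\frac1n\sum_i|R_i(t)| .
\]
By Proposition \ref{prop:av}(ii), $\mathbb Q(\tau_\delta\le T)\ge1/2$ for small $\ve$. The extra current amounts to a drift $-I_0/(\sigma\sqrt\ve)$ in each $B_i$. The corresponding density has second moment $\exp(nI_0^2T/(\sigma^2\ve))$, and the Cauchy--Schwarz inequality gives
\[
\Pb(\tau_\delta\le T)\ge p:=\tfrac14\exp\big(-nI_0^2T/(\sigma^2\ve)\big).
\]
By \eqref{eq:Y}, the drift of $Y$ is at most $-C_1n/\ve$ on $\{Y\ge An\}$. The mean time needed to reach $\{Y\le An\}$ from a given state is thus at most $\ve Y/(C_1n)$. By \eqref{eq:mom}, this is bounded in expectation, both initially and at the end of a trial of length $T$. The strong Markov property, applied to successive trials, gives $\E\tau_\delta\le(T+C)/p\le e^{C'n/\ve}$. \qed

\section{Vanishing noise and proof of Theorem \ref{thm:3}}\label{sec:zero}

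The mixing estimates degenerate as $\sigma\to0$. We replace them by the convergence of time averages over the membrane time $L:=|\log\sigma|^2$. This is long enough to leave the unstable equilibria, and short enough to exclude large excursions of the noise.

\begin{lem}\label{lem:zero}
Assume \emph{(D)}. Then $S_0$ is continuous and, for every $A>0$, the solutions to \eqref{eq:neuron} with $m_0\in[0,1]^q$ satisfy
\[
\omega_A(\sigma):=\sup_{u\in\U,\ |v_0|\le A}\E\Big|\frac1L\int_0^Lh(v_t)\,\md t-S_0(u)\Big|\longrightarrow0\qquad\text{as }\sigma\to0 .
\]
\end{lem}

\begin{proof}
Let $\sigma_k\to0$ and $u_k\to u$, and let the initial states be bounded. We claim that the time averages converge in probability to $S_0(u)$. The claim implies the continuity of $S_0$. Indeed, given $u_k\to u$, apply it first to each fixed $u_k$ to select $\sigma_k\le1/k$ for which the average is within $1/k$ of $S_0(u_k)$ with probability at least $1/2$, and then apply it to the resulting sequence. The lemma then follows by compactness.

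Let $\Phi_t$ be the noise-free semiflow with input $u$. Let $E_k$ be the event that $\sigma_k|B_{t+\tau}-B_t|\le\sqrt{\sigma_k}$ for all $t\le2L_k$ and $\tau\le1$. Then $\Pb(E_k)\to1$. On $E_k$, by \eqref{eq:b} and Gr\"onwall's lemma, the path stays in a fixed compact set up to time $2L_k$, and for every fixed $T$,
\begin{equation}\label{eq:pseudo}
\sup_{t\le L_k,\ \tau\le T}|Z_{t+\tau}-\Phi_\tau(Z_t)|\to0,
\end{equation}
uniformly over the paths in $E_k$. Let $z_*$ be one of the unstable equilibria in (D), and let $\mathcal B_r$ be the ball of radius $r$ around it.

\emph{Step 1: exit from $\mathcal B_r$.} Let $Q$ be the Jacobian matrix at $z_*$, and let $E^u\oplus E^{cs}$ be the splitting into its unstable and center-stable spaces. The noise direction $\mathbf e:=(1,0,\dots,0)$ is not in $E^{cs}$. Otherwise a left eigenvector for an unstable eigenvalue would have zero $v$-component. As $\partial_mG$ is diagonal, that eigenvalue would be one of the negative numbers $-(\alpha_j+\beta_j)$.

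Choose Euclidean norms on the two spaces such that, for some $\lambda>0$, $\langle Q\xi,\xi\rangle\ge4\lambda|\xi|^2$ on $E^u$ and $\langle Q\xi,\xi\rangle\le\lambda|\xi|^2$ on $E^{cs}$. The vector $\mathbf e$ is interior to a cone $\mathcal C=\{|\xi^{cs}|\le M|\xi^u|\}$. If $Q(t)$ stays close enough to $Q$, then $\mathcal C$ is invariant under $\dot\xi=Q(t)\xi$, and in $\mathcal C$ the norm $|\xi^u|$ grows at least like $e^{3\lambda t}$.

Let $Z$ and $Z'$ start from the same point of $\mathcal B_r$, driven by $B_t$ and $B_t+\min(t/t_1,1)$. While both are in $\mathcal B_r$, their difference solves
\[
\dot\xi=Q(t)\xi+\sigma_kt_1^{-1}\mathbf 1_{t\le t_1}\,\mathbf e,\qquad\xi(0)=0,
\]
where $Q(t)$ is close to $Q$ if $r$ is small and $k$ is large. Thus $|\xi(t_1)-\sigma_k\mathbf e|\le C\sigma_kt_1$. For a small fixed $t_1$ we get $\xi(t_1)\in\mathcal C$ and $|\xi^u(t_1)|\ge c\sigma_k$. Hence one of $Z,Z'$ leaves $\mathcal B_r$ before time $C|\log\sigma_k|$. If $p$ is the probability that $Z$ does so, the Cameron--Martin formula gives $1\le p+e^{1/(2t_1)}\sqrt p$. So $p$ is bounded below, uniformly in $k$ and in the starting point. By the Markov property, the exit time from $\mathcal B_r$ is at most $|\log\sigma_k|^{3/2}$ with probability tending to $1$.

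\emph{Step 2: no return.} Decrease $r$ so that $z_*$ is the only chain recurrent point in $\overline{\mathcal B}_r$. There is $r'\in(0,r)$ such that, for large $k$, no path in $E_k$ goes from $\mathcal B_{r'}$ to $\partial\mathcal B_r$ and back to $\mathcal B_{r'}$ before time $L_k$. Otherwise, along a subsequence, there would be paths going from within $o(1)$ of $z_*$ to points $y_k\to y\in\partial\mathcal B_r$, and back to within $o(1)$ of $z_*$. By \eqref{eq:pseudo}, both travel times tend to infinity, since $z_*$ is an equilibrium. Cutting these paths into pieces of duration in $[T,2T]$ gives, for every $T$, chains from $y$ to $y$ with arbitrarily small jumps. Then $y$ would be chain recurrent, a contradiction.

\emph{Step 3: conclusion.} By Steps 1 and 2, there are events $E_k'\subset E_k$ with $\Pb(E_k')\to1$ on which the time spent in the balls $\mathcal B_{r'}$ is $o(L_k)$. Choose any path in each $E_k'$. By \eqref{eq:pseudo}, every limit point of the occupation measures $L_k^{-1}\int_0^{L_k}\delta_{Z_t}\md t$ is invariant under $\Phi$. By Poincar\'e's recurrence theorem it is carried by the chain recurrent set. It gives no mass to the unstable equilibria, so it is carried by $\mathcal K_u$ and gives the mean $S_0(u)$ to $h$. This proves the claim.
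\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Cut $[0,T]$ into blocks of length $\ve L\to0$, and consider the block starting at $t_0$. In membrane time, neuron $i$ solves \eqref{eq:neuron} with the frozen input $u_i(t_0)$ and a driving path $B+\int\theta$, where $|\theta|\le C\ve L\,w(Z_i)/\sigma$. Condition on the past at $t_0$ and suppose $|v_i(t_0)|\le A$. By \eqref{eq:mom}, \eqref{eq:follmer} and \eqref{eq:pinsker}, the law of the path on the block is within $C_A\,\ve L^{3/2}/\sigma$ of the frozen law in total variation. Using \eqref{eq:mom} again to control the event $|v_i(t_0)|>A$, we obtain
\[
\frac1n\sum_i\E\Big|\frac1{\ve L}\int_{t_0}^{t_0+\ve L}h(v_i)\,\md t-S_0(u_i(t_0))\Big|\le\omega_A(\sigma)+\frac{C_A\,\ve L^{3/2}}\sigma+\frac C{A^2}.
\]
On a block, $s_i$ and $u_i$ vary by $O(\ve L)$, and $S_0$ is uniformly continuous. We sum over the blocks, pass to the limit, and let $A\to\infty$. This shows that
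\[
\mathcal R:=\sup_{t\le T}\frac1n\sum_i\Big|\int_0^t(1-\kappa s_i)\big(h(v_i)-S_0(u_i)\big)\md\tau\Big|
\]
tends to $0$ in mean.

It now suffices to show that every sequence of realizations with $\mathcal R\to0$ has a subsequence converging to an element of $\mathcal S$. The paths $a(\cdot)$ are $1$-Lipschitz and $0\le a\le\rho_n$. By Ascoli's theorem, a subsequence converges uniformly to some $s(\cdot)\rho$ with $0\le s\le1$. Let $U$ be the associated input. By \eqref{eq:D}, $\frac1n\sum_i|u_i-U(\cdot,x_i)|\to0$ uniformly in time. Hence, for Lipschitz $\psi$,
\[
\langle a(t)-a(0),\psi\rangle=\int_0^t\big[\langle\rho_n-\kappa a,\psi\,S_0(U)\rangle-\langle a,\psi\rangle\big]\md\tau+o(1).
\]
Since $\psi S_0(U)$ is continuous, we may pass to the limit. For given $U$ the resulting equation is linear in $s$, so $s$ agrees $\rho$-almost everywhere with its pointwise solution. Thus $s\in\mathcal S$.
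\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:net}}\label{app:net}

Fix continuous driving paths. In the variables $v_i-\sigma B_i/\sqrt\ve$, $m_i$, $s_i$, system \eqref{eq:net} is an ordinary differential equation with a locally Lipschitz right-hand side. The vector field does not point outwards on the boundary of $\{m_i\in[0,1]^q,\ s_i\in[0,1]\}$, and $|b|\le C(1+|v|)$. So the solution is unique and global, and it depends continuously on the initial state and on the driving paths. The same argument applies to \eqref{eq:neuron} on $\X$. The bounds on $\dot s_i$ and $\dot u_i$ are read off the equations.

For the weights \eqref{eq:graph}, $\E J_{ij}=\Psi(x_i,x_j)/n$. By convexity, the contribution of each of the two components to $\Delta_J$ is at most the maximum, over $c\in\{\pm1\}^n$ and $s\in\{0,1\}^n$, of that component of
\[
\frac1{nK}\sum_{i,k}c_i\big(\Psi_{ik}\,s_{j(i,k)}-\E[\Psi_{ik}\,s_{j(i,k)}]\big).
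\]
By Hoeffding's inequality, each such average exceeds $3\Lambda/\sqrt K$ with probability at most $e^{-9n/2}$. Since $2\cdot4^ne^{-9n/2}\le e^{-n}$, the claim follows. \qed

\section{Proof of Proposition \ref{prop:gain} and Corollary \ref{cor:univ}}\label{app:gain}

The existence and uniqueness of $\mu_u$ and the $C^1$ regularity of $S$ are contained in Propositions \ref{prop:mix} and \ref{prop:der}. In particular $S$ is Lipschitz on $\U$. After truncating $s$ to $[0,1]$ in the definition of $U$, the Cauchy--Lipschitz theorem solves \eqref{eq:NF} in the space of bounded Borel functions. The sign of the right-hand side at $s=0$ and $s=1$ shows that the truncation is inactive.

\emph{Analyticity.} For a perturbation of $I$ alone, \eqref{eq:girs} holds for all real $\xi$ and reads
\[
P_t^{(I+\xi,g)}h(z)=\E\Big[h(v_t)\exp\Big(\frac{\xi B_t}\sigma-\frac{\xi^2t}{2\sigma^2}\Big)\Big].
\]
The right-hand side is entire in $\xi$, and its modulus is at most $\exp(t(\operatorname{Im}\xi)^2/(2\sigma^2))$. Let $q_k(\xi)$ be its increment between $t=k$ and $t=k+1$. Then $|q_k|\le Ce^{k/(2\sigma^2)}$ on the unit disc, and $|q_k|\le Ce^{-\lambda k}$ on $[-1,1]$ by \eqref{eq:mix}. The two-constants theorem on each half-disc gives
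\[
|q_k(\xi)|\le C\exp\Big(-\lambda k\,\varpi(\xi)+\frac{k\,(1-\varpi(\xi))}{2\sigma^2}\Big),
\]
where $\varpi$ is the harmonic measure of the diameter. Since $\varpi(\xi)\to1$ as $\xi\to0$, the series $S(I+\xi,g)=h(v_0)+\sum_kq_k(\xi)$ converges uniformly in a complex neighborhood of $0$.

\emph{Limits.} Fix $A\in\R$. By \eqref{H1}, $b\le I+C_A$ on $\{v\ge A\}$, uniformly for bounded $g\ge0$. Stationarity, tested against $(v-A)_+^3$, gives
\[
(-I-C_A)\int(v-A)_+^2\,\md\mu_u\le\sigma^2\int(v-A)_+\,\md\mu_u .
\]
For $-I>C_A$, it follows that $\int(v-A)_+^2\md\mu_u\le\sigma^4/(-I-C_A)^2$. Hence $v\to-\infty$ in $\mu_u$-probability as $I\to-\infty$, and $S\to0$. The limit $I\to+\infty$ is symmetric. \qed

\begin{proof}[Proof of Corollary \ref{cor:univ}]
We use a classical argument from approximation theory \cite{PIN}. The function $S(\cdot,0)$ is analytic, bounded and nonconstant, so none of its derivatives vanishes identically. Hence there is $I_*\in\mathcal I$ at which none of them vanishes. As $\eta\to0$, uniformly for $|V|\le M$,
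\[
\eta^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kj\,S(I_*+j\eta V,0)\longrightarrow\partial_I^kS(I_*,0)\,V^k .
\]
By the Weierstrass theorem, $f$ is therefore within $\delta$ of a function $\tilde f(V)=\sum_{l\le L}c_l\,S(I_*+a_lV,0)$ such that $I_*+a_l[-M,M]\subset\mathcal I$ for all $l$. Let $\rho$ be the product of $\rho_0$ with the uniform measure on $\{1,\dots,L\}$, and set
\[
\uext=(I_*,0),\qquad\Psi\big((x,k),(y,l)\big)=\big(L\,a_kc_l\,\omega(x,y),\,0\big).
\]
Then $U(t,x,k)=(I_*+a_kV(t,x),0)$, and differentiating $V$ in time gives the stated equation.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AN} Z. Agathe-Nerine, Multivariate Hawkes processes on inhomogeneous random graphs, \emph{Stochastic Process. Appl.} 152 (2022).
\bibitem{AMA} S. Amari, Dynamics of pattern formation in lateral-inhibition type neural fields, \emph{Biol. Cybern.} 27 (1977).
\bibitem{AM} D. Avitabile, J. MacLaurin, Neural fields and noise-induced patterns in neurons on large disordered networks, arXiv:2408.12540.
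\bibitem{BAL} J. Baladron, D. Fasoli, O. Faugeras, J. Touboul, Mean-field description and propagation of chaos in networks of Hodgkin--Huxley and FitzHugh--Nagumo neurons, \emph{J. Math. Neurosci.} 2 (2012).
\bibitem{BH} M. Bena\"im, M. W. Hirsch, Asymptotic pseudotrajectories and chain recurrent flows, with applications, \emph{J. Dynam. Differential Equations} 8 (1996).
\bibitem{BF} A. Blaustein, F. Filbet, Concentration phenomena in FitzHugh--Nagumo equations: a mesoscopic approach, \emph{SIAM J. Math. Anal.} 55 (2023).
\bibitem{BFT} M. Bossy, O. Faugeras, D. Talay, Clarification and complement to ``Mean-field description and propagation of chaos in networks of Hodgkin--Huxley and FitzHugh--Nagumo neurons'', \emph{J. Math. Neurosci.} 5 (2015).
\bibitem{BRE} P. C. Bressloff, Spatiotemporal dynamics of continuum neural fields, \emph{J. Phys. A} 45 (2012).
\bibitem{BR} E. Buckwar, M. G. Riedler, Laws of large numbers and Langevin approximations for stochastic neural field equations, \emph{J. Math. Neurosci.} 3 (2013).
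\bibitem{BKS} O. Butkovsky, A. Kulik, M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{CHE} J. Chevallier, A. Duarte, E. L\"ocherbach, G. Ost, Mean field limits for nonlinear spatially extended Hawkes processes with exponential memory kernels, \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{CON} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, AMS, 1978.
\bibitem{CFF} J. Crevat, G. Faye, F. Filbet, Rigorous derivation of the nonlocal reaction-diffusion FitzHugh--Nagumo system, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{EMS} W. E, J. C. Mattingly, Ya. Sinai, Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation, \emph{Comm. Math. Phys.} 224 (2001).
\bibitem{ERM} B. Ermentrout, Reduction of conductance-based models with slow synapses to neural nets, \emph{Neural Comput.} 6 (1994).
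\bibitem{GT} M. Galtier, J. Touboul, Macroscopic equations governing noisy spiking neuronal populations, arXiv:1302.6952.
\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011).
\bibitem{HH} A. L. Hodgkin, A. F. Huxley, A quantitative description of membrane current and its application to conduction and excitation in nerve, \emph{J. Physiol.} 117 (1952).
\bibitem{HLT} R. H\"opfner, E. L\"ocherbach, M. Thieullen, Ergodicity for a stochastic Hodgkin--Huxley model driven by Ornstein--Uhlenbeck type input, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
\bibitem{KHA} R. Z. Khasminskii, On the principle of averaging for It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968).
\bibitem{LEH} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
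\bibitem{PV} \'E. Pardoux, A. Yu. Veretennikov, On Poisson equation and diffusion approximation 2, \emph{Ann. Probab.} 31 (2003).
\bibitem{PIN} A. Pinkus, Approximation theory of the MLP model in neural networks, \emph{Acta Numer.} 8 (1999).
\bibitem{RF} J. Rinzel, P. Frankel, Activity patterns of a slow synapse network predicted by explicitly averaging spike dynamics, \emph{Neural Comput.} 4 (1992).
\bibitem{SHS} O. Shriki, D. Hansel, H. Sompolinsky, Rate models for conductance-based cortical neuronal networks, \emph{Neural Comput.} 15 (2003).
\bibitem{TOU} J. Touboul, Propagation of chaos in neural fields, \emph{Ann. Appl. Probab.} 24 (2014).
\bibitem{TSY} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\bibitem{WC} H. R. Wilson, J. D. Cowan, A mathematical theory of the functional dynamics of cortical and thalamic nervous tissue, \emph{Kybernetik} 13 (1973).
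\end{thebibliography}

\end{document}
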